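\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\title{Euclidean Tree Covers from Digital Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{$(1+\eps)$-stretch tree cover} of a point set is a family of trees in which each pairwise
distance is approximated, up to a factor $1+\eps$, by at least one tree.
Chang, Conroy, Le, Milenkovi\'c, Solomon, and Than [SoCG'24] improved the classical Dumbbell Theorem
by showing that $O_d(\eps^{-d+1}\log(1/\eps))$ trees suffice for any $n$ points in $\R^d$.
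Their trees can be built in $O_d(n\log n)$ time plus linear time per tree.

We give a short proof of this theorem, running time included, that treats all dimensions at once.
Each tree comes from one rule: split a quadtree cell into parallel digital lines, and on each line
attach everything to the point nearest the middle of the cell.
Small changes to the rule give the two companion results of Chang et al., a Steiner tree cover with
$O_d(\eps^{(-d+1)/2}\log(1/\eps))$ trees and a tree cover of constant degree.
The degree we obtain is $4$, down from $11$.
\end{abstract}

\section{Introduction}

Let $X$ be a set of $n$ points in $\R^d$, and write $\norm{pq}$ for the Euclidean distance between
$p$ and $q$. In a tree $T$ with vertex set $X$, give each edge $pq$ the length $\norm{pq}$, and let
$\delta_T$ be the resulting path metric. By the triangle inequality, $\delta_T(p,q)\ge\norm{pq}$.
A family of such trees is a \emph{tree cover} with \emph{stretch} $\alpha$ if for all $p,q\in X$ some
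member $T$ satisfies $\delta_T(p,q)\le\alpha\norm{pq}$.
In a \emph{Steiner tree cover} the trees may have extra vertices, placed anywhere in $\R^d$.

The Dumbbell Theorem of Arya, Das, Mount, Salowe, and Smid~\cite{ADM+95} achieves stretch $1+\eps$
with $O_d(\eps^{-d}\log(1/\eps))$ trees, where $O_d$ hides factors that depend only on $d$.
Chang, Conroy, Le, Milenkovi\'c, Solomon, and Than~\cite{CCL+24} lowered the exponent from $d$ to
$d-1$. The purpose of this paper is to give a simpler proof of their theorem.

\subsection{A Brief Survey}

\paragraph{Euclidean metrics.}
The union of the trees in a cover is a spanner. Lower bounds for spanners therefore show that
$\Omega(\eps^{-d+1})$ trees are necessary~\cite{LS22}, and that $\Omega(\eps^{(-d+1)/2})$ are necessary
when Steiner points are allowed~\cite{LS22,BT22}. The bounds of~\cite{CCL+24} match both up to the
factor $\log(1/\eps)$, and we are not aware of another proof of them. The nearest relative is the
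work of Gao and Har-Peled~\cite{GH24}, who used parallel strips to save the same factor $1/\eps$ for
the locality-sensitive orderings of~\cite{CHJ20}.

\paragraph{Doubling metrics.}
Bartal, Fandina, and Neiman~\cite{BFN22} extended the Dumbbell Theorem to doubling metrics.
La et al.~\cite{LLS+26} obtained trees of constant degree in that setting, and showed that there the
exponent cannot be lowered to $d-1$.

\paragraph{Constant stretch.}
If the stretch may be a constant depending on $d$, then two trees suffice in the
plane~\cite{BKT25,LMSZ25}, and the optimal number in $\R^d$ is exactly $d$~\cite{CK26}.

\subsection{Main Results}

The first two statements are Theorems~1.1 and~1.2 of~\cite{CCL+24}. The proofs are what is new.

\begin{theorem}\label{thm:main}
Let $0<\eps\le1/2$. Any $n$ points in $\R^d$ have a tree cover with stretch $1+\eps$ and
$O_d(\eps^{-d+1}\log(1/\eps))$ trees, computable in
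$O_d(n\log n+n\,\eps^{-d+1}\log(1/\eps))$ time.
\end{theorem}

\begin{theorem}\label{thm:steiner}
Let $0<\eps\le1/2$. Any $n$ points in $\R^d$ have a Steiner tree cover with stretch $1+\eps$ and
$O_d(\eps^{(-d+1)/2}\log(1/\eps))$ trees, computable in
$O_d(n\log n+n\,\eps^{(-d+1)/2}\log(1/\eps))$ time.
\end{theorem}

The only outside result we use is the textbook algorithm for compressed quadtrees, and it is needed
only for the running times. These are measured in the usual model for that algorithm, a real RAM with
the floor function and standard bit operations~\cite[Chapter~2]{Har11}.

\subsubsection{Bounded degree}

Chang et al.\ also show that the degree of each point in each tree can be made at most~$11$.
We lower this constant and keep the running time.

\begin{theorem}\label{thm:degree}
Theorem~\ref{thm:main} remains true if every tree is required to have maximum degree at most~$4$.
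\end{theorem}

We do not revisit their application to routing.

\subsection{Technical Highlights}

\subsubsection{The number of trees}

We keep the overall strategy of~\cite{CCL+24}. It uses shifted quadtrees~\cite{Cha98}, lets each tree
see only one level in every $\Theta(\log(1/\eps))$, as in~\cite{BFN22,CHJ20}, and connects two points
of a thin strip through a hub that lies between them.

In~\cite{CCL+24} the problem is first reduced to partial covers for a single scale. A partial cover
is built from a net of directions, several shifted partitions into major strips for each direction,
and a transversal partition into minor strips. One tree is spent on each pair of minor strips, and
the major strips are then joined by a balanced binary tree. Two observations replace this machinery.

\paragraph{Step 1: Center the cell on the pair.}
Shifting is normally used to put $p$ and $q$ in a common cell of side $O(\norm{pq})$. With $5^d$ shifts
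one can also put the center of that cell close to the midpoint of $pq$. A midplane of the cell then
separates $p$ from $q$, and the point of a strip nearest to this plane lies between them.
So one hub per strip is enough, and minor strips are not needed. The lemma behind this is a form of
the one-third trick of harmonic analysis (see~\cite{LN15}), with fifths in place of thirds.

\paragraph{Step 2: Use digital lines as strips.}
View the cell as a grid of $N^d$ subcells, with $N=\Theta_d(1/\eps)$. Each of $O_d(N^{d-1})$ slopes
partitions the grid into digital lines, and by a discrete intermediate value argument the subcells of
$p$ and $q$ lie on \emph{exactly} the same line for some slope. This removes the net of directions,
the angle estimates, and the shifting of strips. Digital lines are classical~\cite{Ros74}, and grouping
points by sheared coordinates is also used for spanners in~\cite{Avg26}.

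\medskip
Our Steiner construction is essentially that of~\cite{CCL+24}, a $\sqrt\eps$-grid of hubs on a separating
hyperplane. By Step~1, only the midplanes have to be considered.

\subsubsection{The degree}

To keep degrees from accumulating over the levels, Chang et al.\ adapt the edge rerouting
of~\cite{CGMZ16}. We instead attach new edges only to leaves, so that no rerouting is needed.
Within a strip we use a binary heap. This is the first of three constructions considered
in~\cite[Section~4.2]{CCL+24}, where it loses a logarithmic factor in the error. On a digital line
there is no loss, because edges deep in the heap are long and hence almost parallel to the line.

\subsection{Organization}

Sections~\ref{sec:center}--\ref{sec:nonsteiner} contain the whole proof of Theorem~\ref{thm:main}.
Theorem~\ref{thm:steiner} is proved in Section~\ref{sec:steiner}, and Theorem~\ref{thm:degree} in
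Section~\ref{sec:degree}.

\section{Tree Covers in Any Dimension}

For $d=1$ the sorted path preserves all distances, so assume $d\ge2$. Scale and translate so that
$X\subset[4/5,1)^d$. A region is \emph{nonempty} if it contains a point of $X$.
Throughout, $N=2^\ell\ge8$ is a parameter of order $1/\eps$, fixed at the end of each proof.

\subsection{Centering a Cell on a Pair}\label{sec:center}

For each \emph{shift} $t\in\{0,\frac15,\frac25,\frac35,\frac45\}^d$, let $\mathcal Q_t$ be the quadtree
whose \emph{cells} at level $k\in\Z$ are the cubes $t+2^{-k}(z+[0,1)^d)$ with $z\in\Z^d$.
At every level $k\le0$, a single cell contains all of $X$.
The \emph{$i$-th midplane} of a cell with center $c$ is the hyperplane $x_i=c_i$.

\begin{lemma}\label{lem:center}
Let $p,q\in X$ be distinct, and let $i$ maximize $|p_i-q_i|$. Some $\mathcal Q_t$ has a cell of side
$s\le3\norm{pq}$ that contains $p$ and $q$ on opposite sides of its $i$-th midplane, each at distance
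at least $s/15$ from that plane.
\end{lemma}

\begin{proof}
Let $g=|p_i-q_i|$, and choose $s=2^{-k}$ with $s/3\le g<2s/3$. Since $g<1/5$, we have $k>0$.
The centers of the level-$k$ cells are the points $s\,(2^kt+z+(\frac12,\dots,\frac12))$.
Because $2^k$ is invertible modulo $5$, these points form a translate of $\frac s5\Z^d$ as $t$ and $z$
vary. Hence some center $c$ is within $s/10$ of the midpoint of $pq$ in every coordinate.
Its cell contains $p$ and $q$, since $g/2+s/10<s/2$. The numbers $p_i$ and $q_i$ lie on opposite sides
of $c_i$, each at distance at least $g/2-s/10\ge s/15$ from it.
\end{proof}

\subsection{Digital Lines}\label{sec:lines}

Let $G=\{0,\dots,N-1\}^d$. A \emph{slope} consists of an axis $i\in\{1,\dots,d\}$ and a vector
$a\in\frac1N\Z^d\cap[-2,2]^d$ with $a_i=1$. There are $d(4N+1)^{d-1}$ slopes.
Given a slope, define the \emph{key} of $u\in G$ as
\[
\kappa(u)=u-\floor{u_i\,a},
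\]
with the floor taken in each coordinate. The elements of $G$ with a given key form a
\emph{digital line}. A digital line has at most one element for each value of $u_i$.

\begin{lemma}\label{lem:line}
Let $u,v\in G$ satisfy $u_i<v_i$, and $|v_j-u_j|\le2(v_i-u_i)$ for all $j$.
Then $\kappa(u)=\kappa(v)$ for some slope with axis $i$.
\end{lemma}

\begin{proof}
Let $f(\alpha)=\floor{v_i\alpha}-\floor{u_i\alpha}$. We need $f(a_j)=v_j-u_j$ for each $j\ne i$.
Move $\alpha$ from $-2$ to $2$ in steps of $1/N$. In one step each floor grows by $0$ or $1$, so $f$
changes by at most $1$. Thus $f$ takes every integer value between $f(-2)=-2(v_i-u_i)$ and
$f(2)=2(v_i-u_i)$.
\end{proof}

\subsection{Tree Cover Without Steiner Points}\label{sec:nonsteiner}

We build one tree for each shift $t$, each residue $r$ modulo $\ell$, and each slope $(i,a)$.

The \emph{blocks} are the cells of $\mathcal Q_t$ whose level is congruent to $r$ modulo $\ell$.
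A block $C=o+s[0,1)^d$ splits into the \emph{sub-blocks} $o+\sigma(u+[0,1)^d)$, where $\sigma=s/N$ and
the \emph{index} $u$ ranges over $G$. Sub-blocks are themselves blocks.
A \emph{tube} of $C$ is the union of the sub-blocks whose indices form a digital line.
The sub-block with index $u$ contains the point $o+\sigma(\kappa(u)+u_ia)$, which we call its
\emph{anchor}. The anchors of a tube lie on a straight line, in the order of $u_i$.
See Figure~\ref{fig:tube}.

\paragraph{Construction.}
Each nonempty block $C$ receives a rooted tree on $X\cap C$. If $C$ contains one point, that point
is the tree. Otherwise, build the trees of the nonempty sub-blocks recursively and connect them as
follows.
\begin{enumerate}
\item In each nonempty tube, pick a nonempty sub-block nearest to the $i$-th midplane of $C$.
Call its root the \emph{hub}, and join the hub to the roots of the other nonempty sub-blocks of the tube.
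\item Make any one hub the root of $C$, and join it to the other hubs.
\end{enumerate}
The recursion ends because small enough blocks contain at most one point, and both steps join
disjoint trees by stars. The output $T$ is the tree of a block of level at most $0$ containing $X$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.6]
\foreach \x/\y in {0/2,1/2,2/3,3/3,4/4,5/4,6/5,7/5} {\fill[blue!13] (\x,\y) rectangle +(1,1);}
\draw[gray!50] (0,0) grid (8,8);
\draw[dashed,thick] (4,-0.3) -- (4,8.3);
\draw[blue] (0,2) -- (8,6);
\foreach \x/\y in {0/2,1/2.5,2/3,3/3.5,4/4,5/4.5,6/5,7/5.5} {\draw[blue,fill=white] (\x,\y) circle (2.6pt);}
\foreach \x/\y in {0.5/2.75,2.7/3.15,7.6/5.3} {\draw[thick] (4.5,4.75) -- (\x,\y); \fill (\x,\y) circle (3.4pt);}
\fill (4.5,4.75) circle (3.4pt);
\node at (0.5,3.5) {$p'$};
\node at (4.5,5.45) {$h$};
\node at (7.55,4.55) {$q'$};
\end{tikzpicture}
\caption{A block with $N=8$ and one tube of slope $a=(1,\frac12)$. Hollow points are anchors, and solid
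points are roots of nonempty sub-blocks. The hub $h$ is in the nonempty sub-block nearest to the dashed
midplane.}
\label{fig:tube}
\end{figure}

\begin{claim}\label{clm:radius}
In the tree of a block of side $s$, every vertex is within distance $4\sqrt d\,s$ of the root.
\end{claim}

\begin{proof}
By induction, a vertex is within $4\sqrt d\,s/N\le2\sqrt d\,s$ of the root of its sub-block.
From there it takes at most two edges, each of length at most $\sqrt d\,s$.
\end{proof}

\begin{claim}\label{clm:tube}
Let $p,q\in X$ be distinct. For some choice of $t$, $r$ and $(i,a)$, there is a block of side
$s\le3\norm{pq}$ in which $p$ and $q$ lie in the same tube, on opposite sides of the $i$-th midplane.
\end{claim}

\begin{proof}
Take $i$, $t$ and the cell from Lemma~\ref{lem:center}, and choose $r$ so that this cell is a block.
Say $p_i<q_i$, and let $u,v$ be the indices of the sub-blocks containing $p,q$. Then $u_i<N/2\le v_i$,
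and for every $j$,
\[
|v_j-u_j|<\frac{|q_j-p_j|}{\sigma}+1\le\frac{q_i-p_i}{\sigma}+1<v_i-u_i+2 .
\]
Hence $|v_j-u_j|\le v_i-u_i+1\le2(v_i-u_i)$, and Lemma~\ref{lem:line} provides the slope.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $p\neq q$, consider the tree $T$ and the tube provided by Claim~\ref{clm:tube}. Let $h$ be the hub
of the tube, and let $p',q'$ be the roots of the sub-blocks containing $p,q$.
Let $p^\circ,h^\circ,q^\circ$ be the anchors of the sub-blocks containing $p,h,q$.
The sub-blocks of $p$ and $q$ are on opposite sides of the midplane, and the sub-block of $h$ is at least
as near to the midplane as either of them. Therefore $h^\circ$ lies on the segment $p^\circ q^\circ$.
Using Claim~\ref{clm:radius} and the fact that a sub-block has diameter $\sqrt d\,\sigma$, we get
\begin{align*}
\delta_T(p,q)&\le\norm{p'h}+\norm{hq'}+8\sqrt d\,\sigma\\
&\le\norm{p^\circ h^\circ}+\norm{h^\circ q^\circ}+12\sqrt d\,\sigma
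=\norm{p^\circ q^\circ}+12\sqrt d\,\sigma\le\norm{pq}+14\sqrt d\,\sigma .
\end{align*}
Since $\sigma\le3\norm{pq}/N$, the stretch is at most $1+\eps$ when $N$ is the least power of two with
$N\ge42\sqrt d/\eps$. The number of trees is
$5^d\cdot\ell\cdot d(4N+1)^{d-1}=O_d(\eps^{-d+1}\log(1/\eps))$. The running time is bounded next.
\end{proof}

\paragraph{Running time.}
The \emph{compressed quadtree} of $X$ in $\mathcal Q_t$ has the points of $X$ as leaves. Its inner nodes
are the cells with at least two nonempty children, ordered by inclusion. It can be computed in
$O_d(n\log n)$ time~\cite[Chapter~2]{Har11}, and we do so once for each shift.

Call a block \emph{branching} if it has at least two nonempty sub-blocks. Only branching blocks add edges.
For each $t$ and $r$, map every inner node to the smallest block containing it, and contract the edges
whose two ends map to the same block. In $O_d(n)$ time this gives a tree with fewer than $2n$ nodes.
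Its inner nodes are the branching blocks, and the children of a block correspond to its nonempty
sub-blocks. The index of a sub-block is computed from any one of its points.

For each slope, traverse this tree bottom-up. Keys take only $O_d(N^{d-1})$ values, since their $i$-th
coordinate is $0$. We can thus group the $m$ children of a block into tubes in $O_d(m)$ time, using one
table indexed by keys and clearing the used entries afterwards. Steps~1 and~2 take $O_d(m)$ time as well.
So each tree of the cover costs $O_d(n)$ time, as required.

\subsection{Tree Cover With Steiner Points}\label{sec:steiner}

We need one fact about the Euclidean norm. If $e$ is a unit vector, $f\in\R^d$ and $\lambda>0$, then the
inequality of arithmetic and geometric means gives
\begin{equation}\label{eq:second}
\norm{\lambda e+f}\le\frac{\norm{\lambda e+f}^2+\lambda^2}{2\lambda}
=\lambda+\langle e,f\rangle+\frac{\norm f^2}{2\lambda}.
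\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:steiner}]
Let $M=\lceil\sqrt N\,\rceil$. We build one tree for each $t$, each $r$, each axis $i$, and each vector $y$
with $y_i=\frac12$ and $y_j\in\{0,\frac1M,\dots,1\}$ for $j\ne i$.
A branching block $o+s[0,1)^d$ gets a new Steiner vertex at $o+sy$ as its root, joined to the roots of
all its nonempty sub-blocks. A block with a single nonempty sub-block inherits the tree and the root of
that sub-block. Every root lies in the closure of its block, and Claim~\ref{clm:radius} holds with the
same proof.

Given $p\ne q$, take $i$ and the cell from Lemma~\ref{lem:center}. For suitable $t$ and $r$ this cell is a
branching block. The segment $pq$ crosses the $i$-th midplane at a point $x$ with
$\norm{px},\norm{qx}\ge s/15$. Choose $y$ so that $z=o+sy$ is nearest to $x$. Then $f=z-x$ satisfies
$\norm f^2\le ds^2/(4N)=ds\sigma/4$. Apply~\eqref{eq:second} to $(x-p)+f$ and to $(x-q)+f$.
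The vectors $x-p$ and $x-q$ point in opposite directions, so the inner products cancel:
\[
\norm{pz}+\norm{zq}\le\norm{pq}+15\norm f^2/s<\norm{pq}+4d\sigma .
\]
Let $p',q'$ be the roots of the sub-blocks containing $p,q$. Then
\[
\delta_T(p,q)\le\norm{p'z}+\norm{zq'}+8\sqrt d\,\sigma
\le\norm{pz}+\norm{zq}+10\sqrt d\,\sigma<\norm{pq}+14d\sigma .
\]
The least power of two $N\ge42d/\eps$ gives stretch $1+\eps$. (The bound is strict, so vertices that
happen to share a location can be separated by a small perturbation.)
There are $5^d\cdot\ell\cdot d(M+1)^{d-1}=O_d(\eps^{(-d+1)/2}\log(1/\eps))$ trees, and each is read off
the tree of branching blocks in $O_d(n)$ time.
\end{proof}

\section{Trees of Degree Four}\label{sec:degree}

We keep the blocks and tubes of Section~\ref{sec:nonsteiner} and replace the two stars.
The tool is the following operation, in which a \emph{leaf} is a vertex of degree at most $1$.
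To \emph{glue} disjoint trees of maximum degree at most $4$, choose one leaf in each, called its
\emph{port}, and add a tree of maximum degree at most $3$ on the ports, called the \emph{connector}.
The result is again a tree of maximum degree at most $4$. Its diameter is at most that of the connector
plus twice the largest diameter of a glued tree.

\subsection{Two connectors}

\begin{lemma}\label{lem:heap}
Consider a tube in a block of side $s$, and a set $S$ with at most one point in each of its sub-blocks.
There is a tree $H$ on $S$ with maximum degree at most $3$ and diameter at most $4ds$, such that
$\delta_H(x,y)\le\norm{xy}+10d\sigma$ whenever $x,y\in S$ are on opposite sides of the $i$-th midplane.
\end{lemma}

\begin{proof}
On each side of the midplane, number the points $x_1,x_2,\dots$ in increasing distance from it, and
join $x_k$ to $x_{\floor{k/2}}$ for $k\ge2$. If both sides are occupied, join their first points.
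(Points on the midplane count with the side of their sub-block.)

Let $e=a/\norm a$. Consider an edge $xy$ along which the index $u_i$ increases by $\Delta\ge1$.
Comparing $x$ and $y$ with their anchors, we can write $y-x=\lambda e+f$ with
$\lambda=\sigma\Delta\norm a\ge\sigma\Delta$ and $\norm f\le2\sqrt d\,\sigma$. By~\eqref{eq:second},
\[
\norm{xy}\le\langle e,y-x\rangle+2d\sigma/\Delta .
\]
Along a path on which $u_i$ is monotone, the inner products telescope to at most the distance between
the endpoints. The edge from $x_k$ to its parent has $\Delta\ge k/2$, so the values $1/\Delta$ on the path
from $x_k$ to $x_1$ sum to at most $1+\frac12+\frac14+\dots=2$.
A path between opposite sides is monotone and has $\sum1/\Delta\le2+1+2$, which gives the bound on
$\delta_H$. Likewise $\delta_H(x_k,x_1)\le\sqrt d\,s+4d\sigma$, so the diameter is at most
$3\sqrt d\,s+8d\sigma\le4ds$.
\end{proof}

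The second connector represents the inner nodes of a binary tree by distinct leaves, a device that also
appears in~\cite{ADM+95}.

\begin{lemma}\label{lem:trie}
Any finite set $S$ in a block of side $s$ has a spanning tree with maximum degree at most $3$ and diameter
at most $4d^2s$.
\end{lemma}

\begin{proof}
Assume $|S|\ge2$. Halve the block recursively, cycling through the axes. The boxes whose two halves both
meet $S$ are the inner nodes of a binary tree with leaf set $S$. Label each inner node by the leftmost
leaf of its right subtree. This uses each point exactly once, apart from the overall leftmost leaf $x_0$.
Join the labels of adjacent inner nodes, and join $x_0$ to the label of the root.
Each edge lies in the box of its upper node, and a box obtained by $k$ halvings has diameter at most
$2^{-\floor{k/d}}\sqrt d\,s$. Summing over $k$, every vertex is within $2d\sqrt d\,s$ of the label of
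the root.
\end{proof}

\subsection{Assembling the trees}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
In Step~1 of the construction, glue the trees of the nonempty sub-blocks of each tube, with the connector
of Lemma~\ref{lem:heap}. In Step~2, glue the resulting trees of the tubes, with the connector of
Lemma~\ref{lem:trie}. All degrees are at most $4$. By induction, the tree of a block of side $s$ has
diameter at most $16d^2s$, because $d\ge2$ and $N\ge8$ give
\[
4d^2s+2\,(4ds+2\cdot16d^2s/N)\le16d^2s .
\]
Given $p\ne q$, take the tree and the tube provided by Claim~\ref{clm:tube}. Let $p',q'$ be the ports used
in Step~1 for the sub-blocks containing $p,q$. By Lemma~\ref{lem:heap},
\[
\delta_T(p,q)\le32d^2\sigma+\norm{p'q'}+10d\sigma\le\norm{pq}+38d^2\sigma .
\]
The least power of two $N\ge114d^2/\eps$ gives stretch $1+\eps$, and the trees are counted as before.
\end{proof}

\paragraph{Running time.}
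For each $t$ and $r$, prepare every branching block once. Sort its $m$ nonempty sub-blocks along each axis,
and build the binary tree of Lemma~\ref{lem:trie} with these sub-blocks as leaves. This takes
$O_d(m\log N)$ time, which is dominated by the $O_d(mN^{d-1})$ time the block spends on all slopes.

For a given slope, inserting the sub-blocks into the table in sorted order leaves each tube sorted,
so the heaps take $O_d(m)$ time. The ports in Step~2 lie in distinct sub-blocks, which we find by scanning
the tubes. Their binary tree is obtained by pruning the prepared one, again in $O_d(m)$ time.
Finally, each tree keeps its leaves in a linked list. Gluing removes the ports, concatenates the lists, and
puts back the ports that are still leaves. Hence each tree of the cover costs $O_d(n)$ time.

\end{document}
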